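\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\E}{{\mathbb{E}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Rainbow matchings of every size in $k$-partite $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge 3$ and let $n$ be sufficiently large. For every $m\le n$, we determine the exact minimum vertex degree that forces a rainbow matching in a family of $m$ $k$-partite $k$-graphs with $n$ vertices in each class. This extends a theorem of Lu and Wang ($k=3$, $m=n$) and a theorem of Han, Lu, Wang and Yuan (one hypergraph, $m=n$). We also treat the minimum $\ell$-degree for all $1\le \ell<k$ and all $m\le n$. The threshold is given by an explicit formula, except possibly when $2\le\ell\le k-2$ and $m$ lies in one of $\ell$ residue classes modulo $k$. For these classes we find it up to $O(n^{k-\ell-2})$, and for large $m$ we express it exactly through the threshold for a matching of size at most $\ell+1$ in a single hypergraph.
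\end{abstract}

\section{Introduction}

Write $[k]:=\{1,\ldots,k\}$. A \emph{$k$-partite $k$-graph} $F$ has disjoint vertex classes $V_1,\ldots,V_k$, and each of its edges consists of one vertex from each class. Unless stated otherwise, $k\ge3$ is fixed and every class has size $n$. A set of vertices is \emph{legal} if no two of them lie in the same class. The \emph{degree} $d_F(S)$ counts the edges containing $S$, and $\delta_\ell(F)$ is the least degree of a legal set of size $\ell$. We denote by $\nu(F)$ the maximum size of a \emph{matching}, that is, of a set of disjoint edges. For a family $\F=\{F_1,\ldots,F_m\}$ on common vertex classes, a \emph{rainbow matching} consists of disjoint edges $e_c\in F_c$, one for each \emph{color} $c\in[m]$.

Throughout the paper,
\[
1\le \ell\le k-1,\qquad p:=k-\ell,\qquad m=kr+s\le n\quad\text{with } r\ge0,\ 1\le s\le k .
\]
Let $t_\ell(n,m)$ be the maximum of $\min_c\delta_\ell(F_c)$ over all families of $m$ $k$-partite $k$-graphs with no rainbow matching. Let $h_\ell(n,m)$ be the maximum of $\delta_\ell(F)$ over all $F$ with $\nu(F)<m$. Clearly $t_\ell\ge h_\ell$.

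The basic obstruction is the \emph{space barrier} $K(W)$, whose edges are the legal $k$-sets meeting a given set $W$. Let $\sigma_\ell(n,m)$ be the maximum of $\delta_\ell(K(W))$ over all $W$ with $|W|=m-1$. Then $h_\ell\ge\sigma_\ell$, and we check in Lemma~\ref{formula} that
\begin{equation}\label{sigma}
\sigma_\ell(n,m)=n^{p}-\prod_{j=\ell+1}^k(n-d_j),\qquad d_j:=\min\big\{D,\max\{0,m-1-(j-1)D\}\big\},
\end{equation}
where $D:=\lceil (m-\ell)/k\rceil$.

Much is known about a single hypergraph. For perfect matchings and $\ell=k-1$, see Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS} and Lu, Wang and Yu \cite{LWY19}. Pikhurko \cite{Pik} showed that $h_\ell(n,n)\sim n^p/2$ for $\ell\ge k/2$. Han, Zang and Zhao \cite{HZZ} and Lu, Wang and Yu \cite{LWY18} proved that $\delta_{k-1}(F)\ge n/k$ forces $\nu(F)\ge n-1$. For the vertex degree, Lo and Markstr\"om \cite{LM} studied the range $n\ge k^7m$ and settled the case $k=3$, $m=n$. Lu and Zhang \cite{LZ} handled all $m$ when $k=3$, and Lu, Wang and Yuan \cite{LWYuan} settled the case $k=4$, $m=n$. After the proof of Feige's conjecture \cite{FHWYZZ,NW}, Han, Lu, Wang and Yuan found the exact perfect matching thresholds for non-partite $k$-graphs \cite{HLWY1} and completed the following result.

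\begin{theorem}[Han, Lu, Wang and Yuan \cite{HLWY2}]\label{old1}
For $k\ge3$ and large $n$, $h_1(n,n)=\sigma_1(n,n)$.
\end{theorem}

The rainbow problem was considered by Lu and Wang for $k=3$. They treated the range $m\le n/120$ and proved the following.

\begin{theorem}[Lu and Wang \cite{LW}]\label{old2}
For $k=3$ and large $n$, $t_1(n,n)=\sigma_1(n,n)$.
\end{theorem}

Our first result contains Theorems~\ref{old1} and~\ref{old2}. It solves the rainbow vertex degree problem for every uniformity and every size of the matching.

\begin{theorem}\label{vertex}
For every $k\ge3$ there is $n_0$ such that for all $n\ge n_0$ and $1\le m\le n$,
\[
t_1(n,m)=\begin{cases}\sigma_1(n,m)&\text{if } m\ne2,\\
n^{k-3}&\text{if } m=2\text{ and }k\in\{3,4\},\\
n^{k-3}+n^{k-4}-n^{k-5}&\text{if } m=2\text{ and }k\ge5.\end{cases}
\]
\end{theorem}

For general $\ell$ there are two further obstructions. First, take a $k$-partite $k$-graph with classes of size $n-r$ and no matching of size $s$. Add $r$ vertices to each class, together with all legal $k$-sets meeting the new vertices. The result has no matching of size $m$, so
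\begin{equation}\label{T}
h_\ell(n,m)\ge T_\ell(n,m):=\max\big\{\sigma_\ell(n,m),\ n^p-(n-r)^p+h_\ell(n-r,s)\big\}.
\end{equation}
Second, let $m=n$ and let $Z$ have $\lfloor n/2\rfloor$ vertices in each class. Choose $b_1,\ldots,b_n\in\{0,1\}$ with $\sum_c b_c\not\equiv|Z|\pmod 2$, and let $F_c$ consist of the legal $k$-sets $e$ with $|e\cap Z|\equiv b_c\pmod2$. There is no rainbow matching, and every legal $\ell$-set has degree $\lfloor n^p/2\rfloor$ or $\lceil n^p/2\rceil$. Hence
\begin{equation}\label{parity}
t_\ell(n,n)\ge\lfloor n^p/2\rfloor .
\end{equation}
Our main theorem says that these constructions are best possible once $m$ exceeds a constant.

\begin{theorem}\label{main}
For every $k\ge3$ there are $m_0,n_0$ such that the following holds for $1\le\ell\le k-1$, $n\ge n_0$ and $1\le m\le n$. If $m=n$ and $(1-1/k)^{p}>1/2$, then $t_\ell(n,n)=\lfloor n^p/2\rfloor$. In all other cases:
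\begin{itemize}
\item[(i)] if $s=1$, or $s\ge\ell+2$, or $\ell=k-1$, then $t_\ell(n,m)=\sigma_\ell(n,m)$;
\item[(ii)] if $2\le s\le\ell+1$, then $t_\ell(n,m)=\sigma_\ell(n,m)+O(n^{p-2})$;
\item[(iii)] if $m\ge m_0$, then $t_\ell(n,m)=h_\ell(n,m)=T_\ell(n,m)$.
\end{itemize}
\end{theorem}

The condition $m\ge m_0$ in (iii) is needed, since $t_1(n,2)>h_1(n,2)$ for $k\ge5$ (Lemma~\ref{two}). The second term in \eqref{T} is needed as well. Indeed, if $2\le s\le\ell$ and $k\ge2\ell+1$, then $\sigma_\ell(n,m)=n^p-(n-r)^p$. On the other hand $h_\ell(n-r,s)>0$, because the legal $k$-sets containing at least $\ell+1$ vertices of a fixed legal $(2\ell+1)$-set pairwise intersect.

What we leave open concerns only $2\le\ell\le k-2$ and $2\le s\le\ell+1$. There we give no closed form for $h_\ell(n-r,s)$, and for $m<m_0$ we prove only (ii). Already for $s=2$, evaluating this term is a question about intersecting families that resembles the higher diversity problem of Frankl and Wang \cite{FW}.

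We now fix some notation. We write $a\ll b$ if $a$ is small enough in terms of $b$ and $k$, and we usually drop the subscript from $t_\ell,h_\ell,\sigma_\ell,T_\ell$. Let $V:=V_1\cup\cdots\cup V_k$. The letter $L$ always denotes an $\ell$-subset of $[k]$. We put $V_L:=\bigcup_{j\in L}V_j$, and an \emph{$L$-set} is a legal $\ell$-subset of $V_L$. With $\alpha(x):=1-(1-x/k)^p$, we have
\begin{equation}\label{asym}
\sigma(n,m)=\alpha(m/n)n^p+O(n^{p-1}).
\end{equation}

As in \cite{LW}, we encode $\F$ as a $(k+1)$-partite $(k+1)$-graph $H=H(\F)$. Its additional class is the set $Q$ of colors, and its edges are the sets $\{c\}\cup e$ with $e\in F_c$. A rainbow matching of $\F$ is then a matching of $H$ covering $Q$. A \emph{tuple} is a set with exactly one vertex in each class of $H$. A subset of $V(H)$ is \emph{balanced} if it meets all $k+1$ classes equally. We call $H$ \emph{$\eps$-extremal} if there is $W\subseteq V$ such that $|W\cap V_j|=m/k\pm\eps n$ for all $j$ and at most $\eps n^{k+1}$ edges of $H$ avoid $W$.

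The overall plan is that of \cite{LW}. Section~2 deals with $m\le\eps_1n$ for a small constant $\eps_1$, and Section~3 reduces the extremal case to that range. Section~4 gives an absorbing lemma that works at all the densities we need, including those below $1/2$. In Section~5 we find almost all of the matching in the non-extremal case. This uses Samuels' inequality, which was recently proved by Ling \cite{Ling}. Section~6 combines these results.

\section{Small rainbow matchings}

We begin with the space barrier.

\begin{lemma}\label{formula}
Formula \eqref{sigma} holds.
\end{lemma}

\pf If $W$ meets the classes in $w_1\ge\cdots\ge w_k$ vertices, then $\delta_\ell(K(W))=n^p-\Pi$, where $\Pi:=\prod_{j>\ell}(n-w_j)$. Take a sequence minimizing $\Pi$ subject to $\sum w_j\le m-1$. We may assume $w_1=\cdots=w_\ell=:E$. Let $q\ge\ell$ be the number of entries equal to $E$.

Suppose $E>D$. Then $m-1\le k(E-1)+\ell-1$. So we can lower these $q$ entries by one and add $q-\ell+1$ units to the other entries, keeping all entries at most $E-1$. This multiplies $\Pi$ by at most
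\[
\Big(1+\frac1{n-E}\Big)^{q-\ell}\Big(1-\frac1n\Big)^{q-\ell+1}\le\exp\Big(\frac{q-\ell}{n-E}-\frac{q-\ell+1}{n}\Big).
\]
The right side is less than $1$, as $(q-\ell+1)E\le qE<n$. This is a contradiction.

If $E<D$, we may pass to the sequence with $\ell$ entries $D$ and $p$ entries $D-1$, whose sum is at most $m-1$. So we may take $E=D$. Moving a unit from a positive entry to another entry that is at least as large decreases their joint contribution to $\Pi$. Hence it is optimal to fill the last $p$ entries greedily up to $D$. \qed

If $A$ has $a$ vertices in each class, then
\begin{equation}\label{delete}
\delta_\ell(F-A)\ge\delta_\ell(F)-\big(n^p-(n-a)^p\big).
\end{equation}
Adding $a$ vertices of each class to $W$ shows that, for $0\le a\le r$,
\begin{equation}\label{mono}
\sigma(n,m)\ge n^p-(n-a)^p+\sigma(n-a,m-ka).
\end{equation}
By \eqref{T}, the same inequality holds with $T$ in place of $\sigma$.

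Next we settle the case of two colors.

\begin{lemma}\label{two}
For large $n$, $t_1(n,2)$ has the value stated in Theorem~\ref{vertex}, and $h_1(n,2)=n^{k-3}$.
\end{lemma}

\pf Fix $x_j\in V_j$. The legal $k$-sets containing at least two of $x_1,x_2,x_3$ show that $h_1(n,2)\ge n^{k-3}$. For $k\ge5$, let $F_1$ and $F_2$ consist of the legal $k$-sets containing a member of
\[
\{x_1x_2,\ x_3x_4,\ x_1x_4x_5,\ x_2x_3x_5\}\quad\text{and}\quad\{x_1x_3,\ x_2x_4,\ x_1x_4x_5,\ x_2x_3x_5\},
\]
respectively. Every edge of $F_1$ meets every edge of $F_2$, and $\delta_1(F_i)=n^{k-3}+(n-1)n^{k-5}$.

For the upper bounds, suppose that $\{F_1,F_2\}$ has no rainbow matching and that $\delta:=\min_i\delta_1(F_i)>n^{k-3}$. Let $G_i$ be the graph of pairs lying in more than $kn^{k-3}$ edges of $F_i$. If $P\in G_i$, then any set of at most $k$ vertices outside $P$ is avoided by some edge of $F_i$ through $P$. Hence $P$ meets every edge of $F_{3-i}$, and therefore also every edge of $G_{3-i}$.

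We claim that for each $j$, some edge of $G_i$ avoids $V_j$. Take $e\in F_{3-i}$, and for each $x\in e$ take $e_x\in F_{3-i}$ avoiding $x$. Every edge of $F_i$ contains one of the at most $k^2$ pairs $xy$ with $x\in e$ and $y\in e_x$. At least $n/2$ vertices of $V_j$ lie in none of these pairs. Counting the edges through these vertices, we find a pair that avoids $V_j$ and lies in at least $n^{k-2}/(2k^2)$ edges of $F_i$. This proves the claim. In particular, neither $G_1$ nor $G_2$ is a star.

If $G_1$ has no two disjoint edges, then it is a triangle, and every edge of $F_2$ contains two of its vertices. Any other vertex in the class of a triangle vertex then has degree at most $n^{k-3}$ in $F_2$, a contradiction. When $F_1=F_2$ this is the only case, so $h_1(n,2)=n^{k-3}$.

So let $y_1y_2,y_3y_4\in G_1$ be disjoint. Then $G_2$ lies in the $4$-cycle joining $\{y_1,y_2\}$ to $\{y_3,y_4\}$, and we may assume $y_1y_3,y_2y_4\in G_2$. If $y_1,y_4$ were in one class, every edge of $F_1$ through a third vertex of that class would contain $y_2$ and $y_3$, contrary to $\delta>n^{k-3}$. Likewise $y_2,y_3$ are in different classes. Thus $k\ge4$, and we may assume $y_j\in V_j$ for $j\le4$.

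Fix $u\in V_1\setminus\{y_1\}$ and $v\in V_2\setminus\{y_2\}$. An edge of $F_1$ through $u$ contains $y_3$ and one of $y_2,y_4$. So at least $\delta-n^{k-3}$ edges of $F_1$ contain $u,y_2,y_3$ and avoid $y_4$. Similarly, at least $\delta-n^{k-3}$ edges of $F_2$ contain $y_1,v,y_4$ and avoid $y_3$. Edges of these two kinds are disjoint on $V_1\cup\cdots\cup V_4$, which is a contradiction if $k=4$.

Let $k\ge5$ and suppose $\delta>n^{k-3}+(n-1)n^{k-5}$. The traces of these edges on $V_5\cup\cdots\cup V_k$ form families $\mathcal A$ and $\mathcal B$ of more than $n^{k-5}$ sets each, and every member of $\mathcal A$ meets every member of $\mathcal B$. Hence some vertex $z$ lies in more than $n^{k-5}/(k-4)$ members of $\mathcal B$. Some member of $\mathcal A$ avoids $z$, and it meets at most $(k-5)n^{k-6}$ of these members. This is a contradiction. \qed

For $r\ge1$ and large $N:=n-r$, it follows that
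\begin{equation}\label{beat}
\sigma_1(n,kr+2)\ge n^{k-1}-N^{k-1}+t_1(N,2).
\end{equation}
Indeed, for $k\le4$, a set $W$ with class sizes $(r+1,r+1,r,\ldots,r,r-1)$ gives the bound with last term $N^{k-3}$. For $k\ge5$, the sizes $(r+1,r+1,r+1,r,\ldots,r,r-1,r-1)$ give it with last term $2N^{k-3}-N^{k-5}$.

For the rest of this section let $n\ge2k^2m$. Call a vertex $v$ \emph{heavy} for the color $c$ if $d_{F_c}(v)>kmn^{k-2}$, and let $A_c$ be the set of such vertices. Since two vertices lie in at most $n^{k-2}$ common edges, a greedy choice gives the following.

\begin{lemma}\label{extend}
Let $M$ be a rainbow matching for some of the colors. If the other colors $c$ have distinct representatives $v_c\in A_c\setminus V(M)$, then $\F$ has a rainbow matching.
\end{lemma}

If $\nu(F_c)>k(m-1)$, then the edge of color $c$ can always be chosen last. So replacing $F_c$ by the complete $k$-partite $k$-graph does not affect the existence of a rainbow matching. We assume that all such replacements have been made.

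\begin{lemma}\label{count}
With $C:=2^kk^3$, we have $\delta_\ell(F_c)\le|A_c\setminus V_L|\,n^{p-1}+Cm^2n^{p-2}$ for all $c$ and $L$.
\end{lemma}

\pf If $F_c$ is complete, all vertices are heavy and the bound is clear. Otherwise a set $Z$ of at most $k^2m$ vertices meets all edges of $F_c$. At least $(n/2)^\ell$ $L$-sets $S$ avoid $Z$, and every edge through such an $S$ meets $Z\setminus V_L$. A vertex of $A_c\setminus V_L$ lies in at most $n^{p-1}$ edges through each $S$. The non-heavy vertices of $Z$ lie in at most $k^3m^2n^{k-2}$ edges altogether. Now average over $S$. \qed

Put $g:=pr+\max\{0,s-1-\ell\}$. Spreading $W$ evenly over the classes gives
\begin{equation}\label{glow}
\sigma(n,m)\ge gn^{p-1}-m^2n^{p-2}.
\end{equation}
Let $a_1\ge\cdots\ge a_k$ be the numbers of vertices of $A_c$ in the classes. If $\delta_\ell(F_c)>\sigma(n,m)$, then Lemma~\ref{count} yields
\begin{equation}\label{heavy}
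a_{\ell+1}+\cdots+a_k\ge g-(C+1)m^2/n .
\end{equation}

\begin{lemma}\label{bounded}
There is $m_0=m_0(k)>k$ such that the following hold for every fixed $m$ and all sufficiently large $n$.
\begin{itemize}
\item[(a)] If $s=1$ or $s\ge\ell+2$, then $t(n,m)=\sigma(n,m)$.
\item[(b)] If $s\le\ell+1$, then $t(n,m)\le prn^{p-1}+Cm^2n^{p-2}$. Consequently $t(n,m)=\sigma(n,m)=r$ if $p=1$.
\item[(c)] If $\ell=1$ and $m\ne2$, then $t(n,m)=\sigma(n,m)$.
\item[(d)] If $m\ge m_0$, then $t(n,m)=T(n,m)$.
\end{itemize}
\end{lemma}

\pf Suppose all degrees exceed the bound in (b). Lemma~\ref{count} gives $\sum_{j>\ell}a_j>pr$, so $a_{\ell+1}\ge r+1$. Then $|A_c|\ge\ell(r+1)+pr+1\ge m$ for every $c$, and Lemma~\ref{extend} applies. This proves (b).

Now let $\delta_\ell(F_c)>\sigma(n,m)$ for all $c$, and suppose there is no rainbow matching. As $n$ is large, \eqref{heavy} gives $\sum_{j>\ell}a_j\ge g$. If $a_{\ell+1}\ge r+1$, then $|A_c|\ge\ell(r+1)+g\ge m-1$. Otherwise $s\le\ell+1$, and $A_c$ has at least $r$ vertices in every class.

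Let $B$ be the bipartite graph joining each color $c$ to the vertices of $A_c$. Suppose $B$ has a matching of size $m-1$, using the set $W\subseteq V$ and missing the color $c$. Since $\delta_\ell(F_c)>\delta_\ell(K(W))$, some edge of $F_c$ avoids $W$, and Lemma~\ref{extend} gives a contradiction. So $\nu(B)\le m-2$.

By K\"onig's theorem, $B$ has a vertex cover $I\cup A$ of size $\nu(B)$, with $I\subseteq Q$ and $A\subseteq V$. For $c\notin I$ we have $A_c\subseteq A$, so $|A_c|\le m-2$. Therefore $A_c$ has at least $r$ vertices in each class, and
\begin{equation}\label{konig}
2\le s\le\ell+1,\qquad |I|\le s-2,\qquad |A\setminus A_c|\le s-2\quad(c\notin I).
\end{equation}
This proves (a).

In (c), \eqref{konig} forces $s=2$, $I=\emptyset$ and $A_c=A$ for all $c$, where $A$ has exactly $r\ge1$ vertices in each class. By \eqref{delete} and \eqref{beat}, $\{F_1-A,F_2-A\}$ has a rainbow matching. The other $m-2$ colors can be represented by the vertices of $A$, so Lemma~\ref{extend} gives a contradiction.

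For (d), assume that $\delta_\ell(F_c)>T(n,m)$ for all $c$. Let $M$ be a maximum matching of $B$. It matches $A$ into $Q\setminus I$ and $I$ into $V\setminus A$. Let $A'\supseteq A$ be the set of vertices of $V$ that it covers, and put $u:=m-|A'|\le k$. Choose $A^\circ\subseteq A$ with $r$ vertices in each class. By \eqref{delete} and \eqref{T}, every $F_c-A^\circ$ has a matching of size $s$. Hence every $F_c-A'$ has a matching $e^c_1,\ldots,e^c_u$ of size $s-(|A'|-kr)=u$.

Call a vertex of $A$ \emph{rare} if it is adjacent in $B$ to fewer than half of the colors outside $I$. By \eqref{konig} there are at most $2k$ rare vertices. Let $M_0$ consist of the at most $3k$ edges of $M$ that meet $I$ or a rare vertex.

If $m_0$ is large, the sunflower lemma \cite{ER} gives $u^{ku+1}$ colors outside $M_0$ for which the sets $e^c_1\cup\cdots\cup e^c_u$ form a sunflower. (Here the sets are allowed to coincide.) For some $u$ of these colors, say $c_1,\ldots,c_u$, the kernel is distributed in the same way among the $u$ edges. Then $e^{c_1}_1,\ldots,e^{c_u}_u$ is a rainbow matching avoiding $A'$.

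The colors outside $M_0$ and $\{c_1,\ldots,c_u\}$ are as many as the non-rare vertices of $A$. Each of these colors is adjacent to all but at most $k$ of these vertices. Each of these vertices is adjacent to at least $(m-k)/2-4k\ge k$ of these colors. So Hall's theorem matches them perfectly. Together with $M_0$, this gives the representatives required by Lemma~\ref{extend}, a contradiction. \qed

We extend (d) to linear $m$ by removing one heavy vertex from each class, as in \cite{LW}.

\begin{theorem}\label{small}
There is $\eps_1=\eps_1(k)>0$ such that $t(n,m)=T(n,m)$ whenever $m_0\le m\le\eps_1n$.
\end{theorem}

\pf Let $m_1:=\max\{m_0+k,4k^3\}$ and $\eps_1\ll1/m_1$. We use induction on $m$, and Lemma~\ref{bounded}(d) covers $m\le m_1$. So let $m>m_1$ and $\delta_\ell(F_c)>T(n,m)$ for all $c$.

Suppose that for each $j$ at least $k$ colors have a heavy vertex in $V_j$. Choose distinct colors $c_1,\ldots,c_k$ and vertices $v_j\in A_{c_j}\cap V_j$, and delete these colors and vertices. By \eqref{delete}, \eqref{mono} and induction, the remaining family has a rainbow matching. Lemma~\ref{extend} completes it.

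Otherwise there is a class that misses $A_c$ for all but at most $k-1$ colors $c$. By \eqref{heavy}, every color satisfies
\[
\sum_{j>\ell}a_j\ge g':=pm/k-p-(C+1)\eps_1m\ge k .
\]
If $A_c$ misses a class, then $a_k=0$, and so
\[
(p-1)|A_c|\ge(k-1)(a_{\ell+1}+\cdots+a_{k-1})\ge(k-1)g'>(p-1)m.
\]
The last inequality uses $(k-1)p/k-(p-1)\ge1/k$. Thus $p>1$ and $|A_c|>m$. We can now choose distinct representatives of the sets $A_c$ greedily, starting with the at most $k-1$ exceptional colors. Lemma~\ref{extend} finishes the proof. \qed

\section{Extremal case}

We use the following classical result for the last step.

\begin{theorem}[Daykin and H\"aggkvist \cite{DH}]\label{DH}
A $q$-partite $q$-graph with classes of size $N$ and minimum vertex degree at least $(1-1/q)N^{q-1}$ has a perfect matching.
\end{theorem}

\begin{theorem}\label{extremal}
Let $1/n\ll\eps\ll\eps_1$ and $\eps_1n\le m\le n$, and suppose that $m<n$ or $p\ge2$. If $\delta_\ell(F_c)>T(n,m)$ for all $c$ and $H$ is $\eps$-extremal, then $\F$ has a rainbow matching.
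\end{theorem}

\pf Implied constants in this proof depend only on $k$. Put $x:=m/n$ and $\theta:=\eps^{1/3}$. By \eqref{asym}, $\delta_\ell(F_c)\ge(\alpha(x)-\eps)n^p$. Let $W$ witness that $H$ is $\eps$-extremal. A tuple has \emph{type $i$} if it has exactly $i$ vertices in $W$. It is \emph{missing} if it is not an edge of $H$ and its type is between $1$ and $p$.

Fix a color $c$ and an $L$-set $S$ avoiding $W$. At most $(\alpha(x)+k\eps)n^p$ tuples through $\{c\}\cup S$ meet $W$. So the number of non-edges among them is at most $(k+1)\eps n^p$ plus the number of edges through $\{c\}\cup S$ that avoid $W$. Every missing tuple contains such a set $\{c\}\cup S$ for some $L$. Summing, we find that there are $O(\eps n^{k+1})$ missing tuples. Call a vertex of $H$ \emph{bad} if it lies in more than $\sqrt\eps\,n^k$ missing tuples, and \emph{good} otherwise. There are $O(\sqrt\eps\,n)$ bad vertices.

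Let $a:=\lfloor m/k-\theta n\rfloor$. Choose a set $W'\subseteq W$ with $a$ good vertices in each class, and a set $Q'$ of $ka$ good colors. We build a matching of $H$ in four steps. The first three use $O(\theta n)$ edges in total. The \emph{surplus} is the number of uncovered vertices of $W'$ minus the number of uncovered colors.

\medskip
\textbf{Step 1.} By \eqref{delete} and \eqref{mono}, $\delta_\ell(F_c-W')>T(n-a,m-ka)$. Also $m_0\le m-ka\le\eps_1(n-a)$. So Theorem~\ref{small} gives a matching that avoids $W'$ and covers exactly the colors outside $Q'$. The surplus is now $0$.

\medskip
\textbf{Step 2.} We cover, one at a time, the $O(\theta n)$ uncovered vertices $z\in V$ that are bad or lie in $W\setminus W'$. Choose an uncovered color $c$ and a legal $\ell$-set $S\ni z$ of uncovered vertices outside $W'$. Among the $n^p$ legal $k$-sets containing $S$, the proportion with at least two vertices in $W'$ is
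\[
1-\Big(1-\frac an\Big)^p-p\,\frac an\Big(1-\frac an\Big)^{p-1}\le\alpha(x)-\frac{\eps_1}{6k}.
\]
Only $O(\theta n^p)$ of the $n^p$ sets contain a covered vertex. Hence $F_c$ has an edge through $S$ that consists of uncovered vertices and has at most one vertex in $W'$. We add it to the matching.

After this step the surplus is nonnegative and is $O(\theta n)$. All uncovered vertices of $H$ are good, and those in $W$ lie in $W'$.

\medskip
\textbf{Step 3.} Suppose $p\ge2$. An uncovered color is good, so it lies in an edge of type $2$ consisting of uncovered vertices. Adding this edge lowers the surplus by $1$. We repeat until the surplus is $0$.

Suppose $p=1$, so that $m<n$. Take an uncovered color $c$ and a legal $(k-1)$-set of uncovered vertices, exactly two of which are in $W'$. This set has degree at least $\eps_1n/(2k)$ in $F_c$, so an uncovered vertex extends it to an edge. Adding this edge lowers the surplus by $1$ or $2$. We repeat until the surplus is $0$ or $1$.

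\medskip
\textbf{Step 4.} Each $V_j$ has $n-m/k-O(\theta n)\ge n-m$ uncovered vertices outside $W'$. Discard $n-m$ uncovered vertices from each $V_j$, so that the total number discarded from $W'$ equals the surplus. This is possible because the surplus is $1$ only if $m<n$.

All $k+1$ classes now have the same number $N$ of remaining vertices. If $N_j=m/k\pm O(\theta n)$ vertices of $W'\cap V_j$ remain, then $N_1+\cdots+N_k=N$. Split the remaining vertices into $k$ balanced groups. Group $j$ consists of the $N_j$ remaining vertices of $W'\cap V_j$ and of $N_j$ vertices outside $W'$ from each other class. All tuples inside a group have type $1$. So group $j$ has minimum vertex degree at least $N_j^k-\sqrt\eps\,n^k\ge\frac{k}{k+1}N_j^k$. By Theorem~\ref{DH} every group has a perfect matching, and all colors are covered. \qed

\section{Absorbing lemma}

The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. We use it together with the lattice viewpoint of Keevash and Mycroft \cite{KM} and Han \cite{Han}.

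\begin{lemma}\label{absorb}
Let $1/n\ll\eta\ll\gamma\ll\eps_1$ and $\eps_1n\le m\le n$. Suppose that $\delta_\ell(F_c)>\sigma(n,m)$ for all $c$, and also that $\delta_\ell(F_c)>n^p/2$ for all $c$ if $m=n$. Then there are integers $b\le a\le\gamma n$ with $m-b\le n-a$, and a set $A$ consisting of $b$ colors and $a$ vertices from each $V_j$, with the following property. Every matching of $H-A$ that misses at most $\eta n$ colors of $H-A$ extends to a matching of $H$ covering $Q$.
\end{lemma}

We need two auxiliary lemmas. A \emph{connector} for two vertices $u,v$ in one class of $H$ is a set $J$ of $2k+1$ other vertices such that $H[J\cup\{u\}]$ and $H[J\cup\{v\}]$ both have perfect matchings. The first lemma is an application of dependent random choice \cite{FS}.

\begin{lemma}\label{parts}
Let $1/n\ll\beta\ll\xi\ll1$, $\kappa:=1/(2k)$ and $\rho:=\kappa\xi/4$. Suppose that $m\ge n/2$ and $\delta_1(H)\ge\kappa n^k$. Then each class of $H$ splits into an exceptional set of size less than $\xi n$ and \emph{parts} of size at least $\rho n$, so that any two vertices in the same part have at least $\beta n^{2k+1}$ connectors.
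\end{lemma}

\pf It suffices to find one part inside any subset $Y$ of a class with $|Y|\ge\xi n$. Let $\Gamma$ be the product of the other $k$ classes, and let $N(v)\subseteq\Gamma$ be the link of $v$. Call $(u,v)\in Y^2$ \emph{weak} if $|N(u)\cap N(v)|<\kappa^2|\Gamma|/20$.

For a uniformly random $f\in\Gamma$, let $Y_f:=\{v\in Y:f\in N(v)\}$, and let $\omega_f$ count the weak pairs in $Y_f^2$. Then $\E(|Y_f|^2-10\omega_f)\ge\kappa^2|Y|^2/2$. So some $f$ has $|Y_f|\ge\kappa|Y|/2$ and $\omega_f\le|Y_f|^2/10$. Let $P$ be the set of $u\in Y_f$ for which at most $|Y_f|/5$ pairs $(u,w)$ with $w\in Y_f$ are weak. Then $|P|\ge|Y_f|/2\ge\rho n$.

For distinct $u,v\in P$, at least $3|Y_f|/5-2$ vertices $w\ne u,v$ form a weak pair with neither $u$ nor $v$. For such a $w$, any disjoint $f_1\in N(u)\cap N(w)$ and $f_2\in N(v)\cap N(w)$ give a connector $\{w\}\cup f_1\cup f_2$. This yields the required number of connectors. \qed

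The second lemma controls the divisibility obstructions. For $J\subseteq[k]$ we write $B_J$ for the sumset $\sum_{j\in J}B_j$.

\begin{lemma}\label{group}
Let an abelian group $G$ be generated by finite sets $B_0,\ldots,B_k$, each containing $0$. For $j\in[k]$, let $Z_j$ be a random element of $B_j$. Suppose that $\P(\sum_{j\in[k]\setminus L}Z_j=-b)\ge\alpha'>0$ for every $L$ and every $b\in B_0+B_L$.
\begin{itemize}
\item[(a)] If $\alpha'>1/2$, then $G$ is trivial.
\item[(b)] If $\alpha'>1/3$ and $\ell\ge2$, then $|G|\le2$ and $G=B_j$ for some $j\in[k]$.
\item[(c)] If $\ell>k/2$, then $G=B_{[k]}$.
\end{itemize}
\end{lemma}

\pf The hypothesis gives $|B_0+B_L|\le1/\alpha'$ and $B_0+B_L\subseteq-B_{[k]\setminus L}$. The first fact proves (a).

In (b) we have $|B_i+B_j|\le2$ for all $0\le i<j\le k$. By the second fact, it is impossible that exactly one of the sets differs from $\{0\}$. If $B_i=\{0,y\}$ and $B_j=\{0,y'\}$ with $y,y'\neq0$, then $|B_i+B_j|\le2$ forces $y=y'$ and $2y=0$. This proves (b).

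For (c), choose a $p$-set $P\subseteq[k]$ with $|B_P|$ maximum. Let $G_0$ be the subgroup of all $y$ with $y+B_P=B_P$. As $\ell>p$, for each $i\in[k]\setminus P$ there is $L\supseteq P\cup\{i\}$. Then
\[
B_P\subseteq B_0+B_L\subseteq-B_{[k]\setminus L},
\]
and by the choice of $P$ these three sets are equal. Hence $B_0\subseteq G_0$, and $B_i\subseteq G_0$ for all $i\notin P$. Since $[k]\setminus L$ is disjoint from $P$, we also get $B_P=-B_{[k]\setminus L}\subseteq G_0$. So $G_0=G$, and therefore $B_P=G$. \qed

\noindent\textbf{Proof of Lemma~\ref{absorb}.}
First let $m\le(1-\gamma)n$. Select each vertex of $V$ independently with probability $\gamma/2$. By the bounded differences inequality, with high probability at most $\gamma n$ vertices are selected in each class and every $F_c$ has at least $\gamma^{k+1}n^k$ edges inside the selected set. Enlarge such a set to a set $A$ with $a=\lfloor\gamma n\rfloor$ vertices in each $V_j$, and put $b=0$. Any $\eta n$ colors can be matched greedily inside $A$.

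Now let $m>(1-\gamma)n$, and choose $\eta\ll\xi\ll\gamma$. Since $\alpha(1)\ge1/k$, Lemma~\ref{parts} applies. Let $X$ be the union of the exceptional sets. A \emph{cell} is a choice of one part in each of the $k+1$ classes. It is \emph{dense} if it spans at least $\xi\rho^{2k+2}n^{k+1}$ edges. There are at most $\rho^{-k-1}$ cells, so at most $\xi\rho^{k+1}n^{k+1}$ edges lie in cells that are not dense. In particular, there is a dense cell $(P_0^*,\ldots,P_k^*)$.

Let $G$ be the abelian group with one generator for each part and with the following relations: $P_j^*=0$ for all $j$, and the parts of each dense cell sum to $0$. For $v\notin X$, let $\varphi(v)\in G$ be the element given by the part of $v$. We extend $\varphi$ additively to sets. Put $B_0:=\varphi$-image of $Q\setminus X$, and $B_j:=\varphi$-image of $V_j\setminus X$.

\medskip
\textbf{Claim 1.} $G=B_{[k]}$, so $|G|\le\rho^{-k}$. If $m=n$, then $|G|\le2$ and $G=B_j$ for some $j\in[k]$.
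\medskip

Fix $L$, a part of $Q$, and a part of $V_j$ for each $j\in L$. By averaging, some transversal of these $\ell+1$ parts lies in at most $\xi n^p$ edges of non-dense cells. At most $p\xi n^p$ edges through it meet $X$, and all its other edges have $\varphi$-sum $0$. Let $Z_j$ be the $\varphi$-values of independent uniformly random vertices of the sets $V_j\setminus X$. Then the hypothesis of Lemma~\ref{group} holds with
\[
\alpha':=\min_c\delta_\ell(F_c)/n^p-k\xi\ge\alpha(1)-2\gamma .
\]
If $\ell=1$, then $\alpha(1)\ge5/9$, and (a) applies. If $2\le\ell\le k/2$, then $\alpha(1)>1-e^{-1/2}>1/3$, and (b) applies. If $\ell\ge2$ and $m=n$, then $\alpha'\ge1/2-k\xi$, and (b) applies again. In the remaining cases (c) applies. This proves Claim~1.

\medskip
\textbf{Claim 2.} There is a balanced set $R$, of size bounded in terms of $k$ and $\xi$, with the following property. Let $Y\supseteq R$ satisfy $Y\cap X\subseteq R$ and $|Y\cap V_j|=|Y\cap Q|+n-m$ for all $j$. Then there are a matching $M'$ in $H[Y]$ and a balanced set $S\subseteq Y\setminus(X\cup V(M'))$ such that $\varphi(S)=0$ and $Y\cap Q\subseteq S\cup V(M')$.
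\medskip

Suppose $m<n$. Let $R$ be a balanced set of bounded size that avoids $X$ and meets every part. Given $Y$, delete $n-m-1$ vertices of $Y\setminus R$ from each $V_j$, and call the result $Y'$. By Claim~1, there is a legal $k$-set $f\subseteq R\cap V$ with $\varphi(f)=\varphi(Y')$. Take $S:=Y'\setminus f$ and $M':=\emptyset$.

If $m=n$ and $G$ is trivial, take $R=M'=\emptyset$ and $S=Y$.

Suppose $m=n$ and $|G|=2$. Each $v\in X$ lies in at least $\kappa n^k/2$ edges with no other vertex in $X$. Define $\varphi(v)$ so that at least half of these edges have $\varphi$-sum $0$. By Claim~1, there are two $L$-sets that differ in one vertex and have different $\varphi$-sums. Both have degree more than $n^p/2$ in $F_1$, so they have a common extension to an edge. Hence $H$ has an edge $e^*$ with $\varphi(e^*)\ne0$.

For $v\in e^*\cap X$, choose pairwise disjoint edges $e_v$ with $\varphi(e_v)=0$ and $e_v\cap(X\cup e^*)=\{v\}$. Let $R$ be a balanced set of bounded size that contains $e^*$ and all the $e_v$ and satisfies $R\cap X=e^*\cap X$. Given $Y$, let $M'$ consist of the edges $e_v$ if $\varphi(Y)=0$, and let $M':=\{e^*\}$ otherwise. Then $S:=Y\setminus V(M')$ is as required. This proves Claim~2.

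\medskip
Call a nonempty balanced set $S$ \emph{short} if it avoids $X$, has $\varphi(S)=0$, and has at most $|G|$ vertices in each class. An \emph{absorber} for $S$ is a set $J$, disjoint from $S\cup R$, such that $H[J]$ and $H[J\cup S]$ both have perfect matchings.

\medskip
\textbf{Claim 3.} There are an integer $d$ and $\beta'>0$, depending only on $k$ and $\xi$, such that every short set has at least $\beta'n^d$ absorbers of size $d$.
\medskip

The \emph{index vector} of a set lists the sizes of its intersections with the parts. As $\varphi(S)=0$, the index vector of $S$ is an integer combination of the index vectors of tuples in dense cells and of the unit vectors of $P_0^*,\ldots,P_k^*$. Since $S$ and all tuples are balanced, these $k+1$ unit vectors have equal coefficients. Their sum corresponds to a dense cell, so dense cells alone suffice. There are only boundedly many possibilities for the set of dense cells and for the index vector of $S$. Hence the coefficients can be taken bounded in terms of $k$ and $\xi$.

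We can therefore choose matchings $M^-$ and $M^+$ of bounded size, with edges in prescribed dense cells, such that $S\cup V(M^-)$ and $V(M^+)$ have the same index vector. We choose them disjoint from each other and from $S\cup R$. Pair each $u\in S\cup V(M^-)$ with a vertex $u'\in V(M^+)$ in the same part, bijectively. Choose connectors $J_u$ for these pairs that are disjoint from each other and from all previous sets. Put
\[
J:=V(M^-)\cup V(M^+)\cup\bigcup_uJ_u .
\]
Then $M^-$ and the sets $J_u\cup\{u'\}$ give a perfect matching of $J$, while $M^+$ and the sets $J_u\cup\{u\}$ give one of $J\cup S$. Adding further disjoint edges brings $J$ to a common size $d$. There are $\Omega(n^{k+1})$ choices for each edge and $\Omega(n^{2k+1})$ choices for each connector, and each $J$ arises in a bounded number of ways. This proves Claim~3.

\medskip
Choose $\eta\ll\lambda\ll\beta',1/d,\xi$. Consider the $d$-sets that avoid $R$ and span a perfect matching, and select each independently with probability $\lambda n^{1-d}$. There are only polynomially many short sets. So, by the inequalities of Markov and Chernoff, with positive probability all of the following hold, with implied constants depending on $k$ and $d$: we select $O(\lambda n)$ sets; there are $O(\lambda^2n)$ intersecting pairs among them; and every short set has at least $\beta'\lambda n/2$ selected absorbers. Delete the sets in intersecting pairs. We obtain a family $\mathcal J$ of disjoint sets that covers at most $\xi n$ vertices and contains at least $\beta'\lambda n/4$ absorbers for every short set.

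Using $\delta_1(H)\ge\kappa n^k$, greedily choose a matching $M_X$ of size at most $|X|$ that avoids $R\cup\bigcup\mathcal J$ and covers the rest of $X$. The set $A:=R\cup\bigcup\mathcal J\cup V(M_X)$ is balanced, with $a=b\le\gamma n$.

Let $M$ be a matching of $H-A$ that misses at most $\eta n$ colors of $H-A$. Apply Claim~2 to $Y:=R\cup\big(V(H)\setminus(A\cup V(M))\big)$ to obtain $M'$ and $S$. Split $S$ into tuples; there are at most $2\eta n$ of them. Any sequence of $|G|$ elements of $G$ has a nonempty subsequence with sum $0$. So these tuples can be grouped into short sets, which we assign to distinct absorbers in $\mathcal J$. This gives a perfect matching of $S\cup\bigcup\mathcal J$. Together with $M$, $M'$ and $M_X$, it covers $Q$. \qed

\section{Almost perfect matchings in non-extremal case}

We follow the idea of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS} and view a fractional vertex cover as a collection of independent random variables. For one hypergraph with $\ell=1$ and $m=n$, the corresponding stability statement was proved in \cite{HLWY2}, also by complementary slackness and compactness. To reach all $m$ we use the following inequality, with at most $p$ summands. It was conjectured by Samuels \cite{Sam}, who proved it for at most four summands.

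\begin{theorem}[Ling {\cite[Theorem 1.1]{Ling}}]\label{samuels}
Let $X_1,\ldots,X_q$ be independent nonnegative random variables with means $\mu_1\le\cdots\le\mu_q$, and let $\lambda>\sum_j\mu_j$. Put $\lambda_i:=\lambda-\mu_1-\cdots-\mu_i$. Then
\[
\P\Big(\sum_jX_j<\lambda\Big)\ge\min_{0\le i<q}\Pi_i,\qquad\text{where }\ \Pi_i:=\prod_{j>i}\Big(1-\frac{\mu_j}{\lambda_i}\Big).
\]
\end{theorem}

Part (b) of the next lemma is due to Cao, Liu and Zhang (see \cite[Section 2.2]{HLWY2}). We include a short derivation from Theorem~\ref{samuels}.

\begin{lemma}\label{product}
Let $X_1,\ldots,X_q$ be independent random variables in $[0,1]$ with means $\mu_1,\ldots,\mu_q$.
\begin{itemize}
\item[(a)] If $\lambda>0$ and $\sum_j\mu_j+\max_j\mu_j\le\lambda$, then $\P(\sum_jX_j<\lambda)\ge\prod_j(1-\mu_j/\lambda)$.
\item[(b)] If all means equal $\mu$, where $0<\mu\le1/(q+1)$, and $\P(\sum_jX_j<1)=(1-\mu)^q$, then every $X_j$ lies in $\{0,1\}$ almost surely.
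\end{itemize}
\end{lemma}

\pf For a finite list of nonnegative numbers $\nu_j$, the function $\Phi(u):=u^{-1}\prod_j(1-\nu_j/u)$ is strictly decreasing for positive $u\ge\sum\nu_j+\max\nu_j$. Indeed, in the interior of this range $u\Phi'/\Phi=-1+\sum_j\nu_j/(u-\nu_j)<0$.

For (a), order the means and let $\Phi$ correspond to the list $\mu_{i+2},\ldots,\mu_q$. Then $\Pi_i=\lambda_{i+1}\Phi(\lambda_i)$ and $\Pi_{i+1}=\lambda_{i+1}\Phi(\lambda_{i+1})$, and $\lambda_{i+1}$ lies in the above range. So $\Pi_{i+1}\ge\Pi_i$, strictly if $\mu_{i+1}>0$. Thus the minimum in Theorem~\ref{samuels} is $\Pi_0$.

We prove (b) by induction on $q$. For $q=1$ it is the equality case of Markov's inequality. Let $q\ge2$, and put
\[
S:=X_2+\cdots+X_q,\qquad\psi(y):=\P(S<1-y)-(1-y)(1-\mu)^{q-1}.
\]
Then $\E\psi(X_1)=0$. For $\lambda=1$ and the means $(\mu,\ldots,\mu)$, we have $\Pi_0<\Pi_i$ for all $i\ge1$. By continuity, the conclusion of (a) with $\lambda=1$ remains true for all nearby means. Apply it after replacing $X_1$, with a small probability, by a constant $y\in[0,1]$. This shows that $\psi(y)\ge0$. Hence $\psi(X_1)=0$ almost surely.

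Let $y_0\le\mu$ be the essential infimum of $X_1$. As $\psi$ is right-continuous, $\psi(y_0)=0$. Since $\lambda:=1-y_0\ge q\mu$, part (a) gives
\[
\lambda(1-\mu)^{q-1}=\P(S<\lambda)\ge(1-\mu/\lambda)^{q-1}.
\]
But $u^{-1}(1-\mu/u)^{q-1}$ is strictly decreasing for $u\ge q\mu$, so $\lambda=1$. Therefore $\P(S<1)=(1-\mu)^{q-1}$. By induction $X_2,\ldots,X_q$ are $\{0,1\}$-valued, and by symmetry so is $X_1$. \qed

\begin{lemma}\label{stable}
Let $\gamma\ll\eps'\ll\eps_1$ and $\eps_1/2\le x\le1$. Let $X_1,\ldots,X_k$ be independent random variables in $[0,1]$ with $\sum_j\E X_j\le x$. Suppose that $\P(\sum_{j\notin L}X_j\ge1-\gamma)\ge\alpha(x)-2\gamma$ for every $L$. Then $|\E X_j-x/k|\le\eps'$ and $\E\min\{X_j,1-X_j\}\le\eps'$ for all $j$.
\end{lemma}

\pf Otherwise take counterexamples with $\gamma\to0$. Pass to a subsequence along which $x$ converges and the laws converge weakly. By the portmanteau theorem, the limit satisfies the hypothesis with $\gamma=0$. So it suffices to show that if $\gamma=0$, then each $X_j$ is $\{0,1\}$-valued with mean $x/k$.

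Order the means so that $\mu_1\ge\cdots\ge\mu_k$. Lemma~\ref{product}(a) applies to $X_{\ell+1},\ldots,X_k$ with $\lambda=1$, and it gives
\begin{equation}\label{means}
\prod_{j>\ell}(1-\mu_j)\le\P\Big(\sum_{j>\ell}X_j<1\Big)\le(1-x/k)^p.
\end{equation}
The function $\sum_{j>\ell}\log(1-\mu_j)$ is concave on the simplex given by $\mu_1\ge\cdots\ge\mu_k\ge0$ and $\sum\mu_j\le x$. The vertices of this simplex are $0$ and, for $q\in[k]$, the point with $q$ entries $x/q$ followed by zeros. The function vanishes at $0$ and at the vertices with $q\le\ell$. At the vertex with $q>\ell$ it equals $(q-\ell)\log(1-x/q)<0$. The derivative of this expression in $q$ is
\[
\log\Big(1-\frac xq\Big)+\frac xq\cdot\frac{q-\ell}{q-x}<0,
\]
because $x\le1\le\ell$. So the unique minimum is at $(x/k,\ldots,x/k)$, and \eqref{means} forces $\mu_j=x/k$ for all $j$. Now \eqref{means} holds with equality for every ordering of the variables, and Lemma~\ref{product}(b) completes the proof. \qed

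A \emph{fractional matching} is a nonnegative weighting $f$ of the edges in which the edges through any vertex have total weight at most $1$. We round it with the following form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn \cite{Kahn}]\label{kahn}
For all $q$ and $\eta>0$ there is $\tau>0$ with the following property. If $f$ is a fractional matching of a $q$-graph $H$, and $\sum_{e\supseteq\{u,v\}}f(e)\le\tau$ for all distinct vertices $u,v$, then $\nu(H)\ge(1-\eta)\sum_ef(e)$.
\end{theorem}

\begin{theorem}\label{almost}
Let $1/n\ll\eta\ll\gamma\ll\eps\ll\eps_1$ and $\eps_1n/2\le m\le n$. Suppose that $\delta_\ell(F_c)\ge(\alpha(m/n)-\gamma)n^p$ for all $c$ and that $H$ is not $\eps$-extremal. Then $\nu(H)\ge m-\eta n$.
\end{theorem}

\pf Choose $1/n\ll1/K\ll\eta$ and $\gamma\ll\eps'\ll\eps$, and put $x:=m/n$. Let $f$ have maximum total weight among the fractional matchings of $H$ with $f(e)\le K^2n^{-k}$ for all $e$. Every pair of vertices carries weight at most $K^2/n$. So Theorem~\ref{kahn} finishes the proof unless $\sum_ef(e)<m-\eta n/2$, which we now assume.

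By linear programming duality, there are $w:V(H)\to[0,1]$ and $z:E(H)\to[0,\infty)$ such that $w(e)+z(e)\ge1$ for every edge $e$ and
\[
w(V(H))+K^2n^{-k}\sum_ez(e)=\sum_ef(e)<m-\eta n/2 .
\]
Here $w(S):=\sum_{v\in S}w(v)$. Call an edge \emph{light} if $w(e)<1-1/K$. Such an edge has $z(e)>1/K$, so there are at most $n^{k+1}/K$ light edges.

By complementary slackness, $w(v)>0$ only if the edges through $v$ have total $f$-weight $1$. Each class has at most $\sum_e f(e)$ such vertices. So each of the $k+1$ classes has at least $\eta n/2$ vertices with $w(v)=0$. By averaging, for every $L$ there are a color $c$ and an $L$-set $S$ with $w(\{c\}\cup S)=0$ such that at most $n^p/(K(\eta/2)^{\ell+1})\le\gamma n^p$ light edges contain $\{c\}\cup S$.

Let $X_j$ be the weight of a uniformly random vertex of $V_j$, chosen independently for $j\in[k]$. The degree condition for $c$ and $S$ gives $\P(\sum_{j\notin L}X_j\ge1-\gamma)\ge\alpha(x)-2\gamma$. Also $n\sum_j\E X_j+w(Q)\le m$. Thus Lemma~\ref{stable} applies. With $W:=\{v\in V:w(v)\ge1/2\}$, it yields
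\[
|W\cap V_j|=m/k\pm2\eps'n,\qquad w(V\setminus W)\le k\eps'n,\qquad w(Q)\le k\eps'n .
\]
So the tuples avoiding $W$ have total $w$-weight at most $2k\eps'n^{k+1}$, and at most $4k\eps'n^{k+1}$ of them have weight at least $1/2$. Every other edge avoiding $W$ is light. Hence $H$ is $\eps$-extremal, a contradiction. \qed

\section{Proofs of Theorems \ref{vertex} and \ref{main}}

We first show that, for large $n$ and $m\ge m_0$,
\begin{equation}\label{core}
t(n,m)=\begin{cases}T(n,m)&\text{if }m<n,\\ \max\{T(n,n),\lfloor n^p/2\rfloor\}&\text{if }m=n.\end{cases}
\end{equation}
The lower bounds are \eqref{T} and \eqref{parity}. Suppose that every $\delta_\ell(F_c)$ exceeds the right side of \eqref{core}. By Theorem~\ref{small}, we may assume $m>\eps_1n$. Choose $1/n\ll\eta\ll\gamma\ll\eps\ll\eps_1$.

Suppose $H$ is $\eps$-extremal. Then Theorem~\ref{extremal} gives a rainbow matching unless $m=n$ and $p=1$. That case cannot occur: averaging over the colors and the $L$-sets outside $W$ would give a degree of at most $(1/k+O(\eps))n<n/2$.

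Suppose $H$ is not $\eps$-extremal. Take $A$ from Lemma~\ref{absorb}, and put $n':=n-a$ and $m':=m-b$. Then $\eps_1n'/2\le m'\le n'$. By \eqref{asym} and \eqref{delete}, every color of $H-A$ has minimum $\ell$-degree at least $(\alpha(m'/n')-O(\gamma))(n')^p$. At most $(k+1)\gamma n^{k+1}$ edges meet $A$, so $H-A$ is not $(\eps/2)$-extremal. Theorem~\ref{almost} gives a matching of $H-A$ that misses at most $\eta n$ of its colors. By Lemma~\ref{absorb}, this matching extends to one covering $Q$. This proves \eqref{core}.

It remains to evaluate $T$ for $m\ge m_0$. Put $N:=n-r\ge n/2$. We use $h(N,s)\le t(N,s)$ and apply Lemma~\ref{bounded} with $s$ in place of $m$.
\begin{itemize}
\item If $s=1$, $s\ge\ell+2$ or $p=1$, then $t(N,s)=\sigma(N,s)$. So $T(n,m)=\sigma(n,m)$ by \eqref{mono}.
\item If $2\le s\le\ell+1$, then $t(N,s)=O(n^{p-2})$. Since $\sigma(n,m)\ge n^p-N^p$, we get $T(n,m)=\sigma(n,m)+O(n^{p-2})$.
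\item If $\ell=1$ and $s=2$, then $r\ge1$, and $T(n,m)=\sigma(n,m)$ by \eqref{beat}.
\end{itemize}
In particular $T(n,n)=(\alpha(1)+o(1))n^p$. We have $\alpha(1)\ne1/2$, because $k^p=2(k-1)^p$ is impossible for $k\ge3$. So for $m=n$, the maximum in \eqref{core} is $\lfloor n^p/2\rfloor$ if $(1-1/k)^p>1/2$, and it is $T(n,n)$ otherwise. The second alternative always holds when $\ell=1$. Together with $T\le h\le t$, this proves both theorems for $m\ge m_0$.

For $m<m_0$, Theorem~\ref{vertex} follows from Lemmas~\ref{two} and~\ref{bounded}(c). Theorem~\ref{main} follows from Lemma~\ref{bounded}(a),(b) and \eqref{glow}. \qed

\end{document}
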